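\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{claim}{Claim}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\G}{{\mathcal G}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}[1]{\medskip{\bf Proof of #1.}}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\begin{document}
\title[A sharp criterion for the Poho\v{z}aev obstruction]{A sharp criterion for the stability of the Poho\v{z}aev obstruction in dimension $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Druet and Laurain proved that, in dimension $3$, the Poho\v{z}aev obstruction survives perturbations of the potential which are small in a H\"older norm, but not all those which are small in $L^\infty$. We locate the exact threshold. For a function space $X$ with the usual invariances, the obstruction is $X$-stable if and only if the Riesz transforms map $X$ locally into $L^\infty$. For instance, a modulus of continuity yields stability exactly when it satisfies the Dini condition.
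\end{abstract}
\maketitle

On a smooth bounded domain $\Om$ of $\R^3$, consider the critical problem
\begin{equation}\label{main}
\Delta u+hu=u^5\hbox{ in }\Om,\qquad u>0\hbox{ in }\Om,\qquad u=0\hbox{ on }\partial\Om,
\end{equation}
where $\Delta=-\sum_i\partial_i^2$. Solutions are sought in $H^1_0(\Om)$. If $h\in L^p(\Om)$ with $3<p<\infty$, they lie in $W^{2,p}(\Om)\subset C^1(\overline\Om)$ by \cite{BK}, and a non-negative solution is either zero or positive. We call $(h_0,\Om)$ a \emph{Poho\v{z}aev pair} if $\Om$ is star-shaped with respect to the origin and $h_0\in C^1(\overline\Om)$ satisfies
\begin{equation}\label{hyp}
h_0+\tfrac12\,x\cdot\nabla h_0\ge0 .
\end{equation}
For such a pair $h_0\ge0$, and Poho\v{z}aev's identity \cite{Po} shows that (\ref{main}) has no solution with $h=h_0$.

Druet and Laurain \cite{DL} proved that there is still no solution when $h-h_0$ is small in $C^{0,\eta}$, $\eta>0$. They also found solutions for potentials arbitrarily close to $h_0$ in $L^\infty$. Our purpose is to decide all the intermediate cases. The deciding quantity is
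$$Rk(x)=\nabla\big(|\cdot|^{-2}*k\big)(x)=2\,\hbox{p.v.}\int_{\R^3}\frac{y-x}{|y-x|^4}\,k(y)\,dy ,$$
which is the vector Riesz transform of $k$, up to a constant factor. Functions on $\Om$ are extended by zero, and $d(x)=\dist(x,\partial\Om)$.

\begin{thm}\label{thm1}
Let $(h_0,\Om)$ be a Poho\v{z}aev pair and let $3<p<\infty$. There exists $\delta>0$ such that (\ref{main}) has no solution with $h=h_0+k$ whenever
$$[k]_p:=\|k\|_{L^p(\Om)}+\|d^2Rk\|_{L^\infty(\Om)}\le\delta .$$
\end{thm}

Since $|Rk|\le C\|k\|_{C^{0,\eta}(\Om)}(1+|\ln d|)$ in $\Om$, this contains Theorem 1 of \cite{DL}. The perturbation may now be discontinuous and even unbounded from below. An example is a small multiple of $\ln|x-a|$, $a\in\Om$, whose Riesz transform is bounded near $a$.

To show that the condition on $Rk$ is the right one, we use the notion of $X$-stability of \cite{DL}, written here for spaces of functions on $\R^3$.

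\begin{defi}
A Banach space $X$ of functions on $\R^3$ is \emph{admissible} if $C_c^\infty\subset X\subset L^1_{loc}$, the last inclusion being continuous, if multiplication by any $\eta\in C_c^\infty$ is bounded on $X$, and if
\begin{equation}\label{adm}
\|(\rho*k)\circ\sigma\|_X\le C\|\rho\|_{L^1}\|k\|_X\quad\hbox{for all }k\in X,\ \rho\in C_c^\infty,\ \sigma\in SO(3).
\end{equation}
The obstruction is \emph{$X$-stable at} a Poho\v{z}aev pair $(h_0,\Om)$ if (\ref{main}) has no solution with $h=h_0+k$ as soon as $\|k\|_X$ is small enough.
\end{defi}

H\"older, Lebesgue, Sobolev and Besov spaces with the usual Banach exponents are all admissible. Here is our main result.

\begin{thm}\label{thm2}
Let $X$ be admissible and consider the condition
\begin{equation}\label{R}
R(\eta k)\in L^\infty(\R^3)\quad\hbox{for all }k\in X\hbox{ and all }\eta\in C^\infty_c(\R^3).
\end{equation}
\begin{enumerate}
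\item[(i)] If (\ref{R}) holds, the obstruction is $X$-stable at every Poho\v{z}aev pair.
\item[(ii)] If (\ref{R}) fails, it is $X$-stable at no Poho\v{z}aev pair. More generally, let $\Om$ be any smooth bounded domain, let $h_0\in C^1(\overline\Om)$ be such that $\Delta+h_0$ is coercive, and let $\eps>0$. Then there is $k\in C^\infty_c(\Om)$ with $\|k\|_X<\eps$ such that (\ref{main}) has a solution in $C^2(\overline\Om)$ with $h=h_0+k$.
\end{enumerate}
\end{thm}

In particular, stability depends on $X$ alone and not on the pair. For the classical scales, the criterion reads as follows.

\begin{cor}\label{cor}
At any Poho\v{z}aev pair:
\begin{enumerate}
\item[(a)] if $\omega$ is a concave modulus of continuity, the obstruction is $C^{0,\omega}$-stable if and only if $\int_0^1\omega(t)\frac{dt}t<\infty$;
\item[(b)] for integers $m\ge1$ and $1\le q<\infty$, it is $W^{m,q}$-stable if and only if $mq>3$ or $(m,q)=(3,1)$;
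\item[(c)] for $1\le q\le\infty$, it is stable in $\{k\in L^1:\nabla k\in L^{3,q}\}$ if and only if $q=1$.
\end{enumerate}
\end{cor}

Let us place these statements among earlier results. Brezis and Nirenberg \cite{BN} treated minimizing solutions, and also constant potentials on strictly star-shaped domains. Radial solutions on the ball were studied by Brezis and Willem \cite{BW}, and it is shown in \cite{DL} that for them smallness in $L^p$, $p>3$, is enough. Theorem \ref{thm1} identifies what has to be added when symmetry is dropped. Later work dealt with perturbations of the domain \cite{DHL}, with Hardy potentials singular on the boundary \cite{GMR}, and with multi-bubble solutions for regular potentials \cite{KL,MS}. We know of no previous improvement of the H\"older condition of \cite{DL}, nor of a necessary and sufficient condition.

Neither the dimension nor the sign condition can be removed from Theorem \ref{thm2}(i). In dimensions $n\ge4$, every small test function which is negative somewhere produces a solution \cite{BN}. On the unit ball of $\R^3$, Sun, Wei and Yang \cite{SWY} constructed sign-changing solutions for every negative constant potential. In both situations stability fails at $h_0=0$ for every $X$ containing $C_c^\infty$. We do not study stability at a given positive $h_0$ in those settings, and our constant $\delta$ is not explicit.

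\medskip The Riesz transform appears because $Rk(a)$ measures the force exerted by $k$ on a bubble centered at $a$. Lemma \ref{key} makes this usable without any continuity of $k$: it bounds $\int k\nabla(w^2)$ by $\|Rk\|_\infty\|\Delta w\|_1^2$ for arbitrary $w$. Section \ref{s1} describes a single blow-up point. Section \ref{s2} proves Theorem \ref{thm1} and Theorem \ref{thm2}(i). These two sections use the blow-up scheme of \cite{DL}. In Section \ref{s3} we prove Theorem \ref{thm2}(ii), by producing prescribed forces at an arbitrarily small cost in $X$, and then Corollary \ref{cor}. The appendix contains the estimates on $R$ and the Poho\v{z}aev identities. Subsequences are extracted without notice.

\section{Local analysis at a blow-up point}\label{s1}

We fix $3<p<\infty$, and we write $B_r=B(0,r)$ and $U(x)=(1+|x|^2/3)^{-1/2}$. Two Liouville theorems will be used. The positive solutions of $\Delta u=u^5$ in $\R^3$ are the functions $\mu^{-1/2}U((x-a)/\mu)$, see \cite{CGS}. In a half-space, this equation has no positive classical solution vanishing on the boundary, bounded or not, see \cite{GS} or \cite[Theorem 8.2]{QS}.

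\begin{prop}\label{local}
Let $V_j\to0$ in $L^p(\R^3)$ and let $u_j\in W^{2,p}(B_4)$ be positive solutions of $\Delta u_j+V_ju_j=u_j^5$ such that
\begin{equation}\label{1.1}
\nabla u_j(0)=0,\qquad |x|\,u_j(x)^2\le D\hbox{ in }B_4,\qquad \sup_{B_4}u_j\to\infty .
\end{equation}
Then $u_j(0)\to\infty$ and, along a subsequence,
$$u_j(0)u_j\to\frac{\sqrt3}{|x|}+b\quad\hbox{in }C^1_{loc}(B_2\setminus\{0\}),$$
where $b$ is harmonic in $B_2$ and $b(0)=0$. If moreover $RV_j\to0$ in $L^\infty(B_1)$, then $\nabla b(0)=0$.
\end{prop}

Except for its last assertion, this is a local version of \cite[Proposition 1.1]{DL}. The method goes back to Schoen, see \cite{LZ,Dr}. We give a complete proof, in three claims, since $V_j$ has no regularity.

Let $M_j=\sup u_j$. By (\ref{1.1}), it is attained at distance at most $DM_j^{-2}$ from $0$. Hence $M_j^{-1}u_j(M_j^{-2}x)$ converges in $C^1_{loc}(\R^3)$ to an entire solution with maximum $1$ and with a critical point at $0$. This solution is $U$. Setting $\mu_j=u_j(0)^{-2}$, we get $\mu_j\to0$ and
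\begin{equation}\label{1.2}
\mu_j^{1/2}u_j(\mu_jx)\to U\quad\hbox{in }C^1_{loc}(\R^3).
\end{equation}
By (\ref{1.1}), the potential $r^2(V_j-u_j^4)(rx)$ is bounded in $L^p$ on $\{\frac14<|x|<\frac54\}$, uniformly for $0<r\le3$. Harnack's inequality and $W^{2,p}$ estimates then give
\begin{equation}\label{1.3}
\max_{r/2\le|x|\le r}\big(u_j+r|\nabla u_j|\big)\le C\min_{r/2\le|x|\le r}u_j\quad\hbox{for }0<r\le3 .
\end{equation}
We denote by $\bar f(r)$ the mean of a function $f$ on $\partial B_r$.

\begin{claim}\label{c11}
There are $r_j\in(0,1]$ with $r_j/\mu_j\to\infty$ such that
\begin{equation}\label{1.4}
u_j(x)\le\frac{C\mu_j^{1/2}}{\mu_j+|x|}\quad\hbox{in }B_{2r_j},
\end{equation}
and such that $r_j$ is a critical point of $r^{1/2}\bar u_j(r)$ whenever $r_j<1$.
\end{claim}

\pf{Claim \ref{c11}} Set $w(t)=r^{1/2}\bar u_j(r)$ with $r=e^t\le1$. Averaging the equation and using (\ref{1.3}), we find
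$$w''=\big(\tfrac14+a\big)w,\qquad |a|\le C\big(w^4+r^2\,\overline{|V_j|}(r)\big).$$
Note that $\int_{-\infty}^0r^2\,\overline{|V_j|}\,dt=\frac1{4\pi}\int_{B_1}|x|^{-1}|V_j|\,dx$ is bounded. Given a small $\theta>0$, fix $L\ge2$ such that $L^{1/2}(1+L^2/3)^{-1/2}<\theta$, and let $t_0=\ln(L\mu_j)$. By (\ref{1.2}), $w(t_0)<\theta$ and $w'(t_0)<0$ for $j$ large. Let $r_j\le1$ be maximal such that $w'\le0$ on $[t_0,\ln r_j]$. Then $r_j/\mu_j\to\infty$, again by (\ref{1.2}), and $w'(\ln r_j)=0$ if $r_j<1$.

On $[t_0,\ln r_j]$, the function $z=w'/w+\frac12$ satisfies $z\le\frac12$ and $z'=a+z(1-z)$. Hence $(z_+)'\ge\frac12z_+-|a|$ almost everywhere, so that $\int_{t_0}^tz_+\le1+2\int_{t_0}^t|a|$. It follows that
\begin{equation}\label{1.5}
\ln\frac{w(t)}{w(t_0)}\le-\frac{t-t_0}2+1+2\int_{t_0}^t|a| .
\end{equation}
As $w\le\theta$ on this interval, $\int_{t_0}^t|a|\le C+C\theta^4(t-t_0)$. For $\theta$ small, (\ref{1.5}) gives $w(t)\le Ce^{-(t-t_0)/4}$, and therefore $\int_{t_0}^t|a|\le C$. Using (\ref{1.5}) once more, $w(t)\le Ce^{-(t-t_0)/2}$. This means that $\bar u_j(r)\le C\mu_j^{1/2}/r$ for $L\mu_j\le r\le r_j$. With (\ref{1.2}) and (\ref{1.3}), we obtain (\ref{1.4}).\fin

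Let $v_j(x)=\mu_j^{-1/2}r_ju_j(r_jx)$ and $\tilde V_j(x)=r_j^2V_j(r_jx)$. Then $\tilde V_j\to0$ in $L^p$ and, in $B_2$,
\begin{equation}\label{1.6}
\Delta v_j+\tilde V_jv_j=(\mu_j/r_j)^2v_j^5,\qquad v_j+|x||\nabla v_j|\le C|x|^{-1}.
\end{equation}
By (\ref{1.2}), (\ref{1.4}) and dominated convergence, the right-hand side of the equation is bounded in $L^1(B_2)$ and converges to $(\int U^5)\delta_0=4\pi\sqrt3\,\delta_0$. So $v_j$ converges in $L^1(B_2)$ and in $C^1_{loc}(B_2\setminus\{0\})$ to $H=\sqrt3|x|^{-1}+b$, with $b$ harmonic in $B_2$. We fix a radial $\chi\in C_c^\infty(B_1)$ equal to $1$ near $0$, and we use the notation $Q$, $D_Y$ of Appendix \ref{apoho}.

\begin{claim}\label{c12}
We have $b(0)=0$, and $r_j=1$ for $j$ large.
\end{claim}

\pf{Claim \ref{c12}} Take $Y=\chi x$. By (\ref{p1}) and (\ref{1.6}),
$$|Q(v_j,Y)|=\Big|\int\tilde V_jv_jD_Yv_j\Big|\le C\int_{B_1}|\tilde V_j|\,|x|^{-2}\to0,$$
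because $p>3$. So $Q(H,Y)=0$, and Lemma \ref{res} gives $b(0)=0$. Thus $r^{1/2}\bar H(r)=\sqrt3\,r^{-1/2}$ has no critical point. By Claim \ref{c11}, $r_j<1$ is impossible for large $j$.\fin

In particular $v_j=u_j(0)u_j$ and $\tilde V_j=V_j$. The next claim completes the proof of the proposition.

\begin{claim}\label{c13}
If $RV_j\to0$ in $L^\infty(B_1)$, then $\nabla b(0)=0$.
\end{claim}

\pf{Claim \ref{c13}} Let $e$ be a unit vector, and let $\zeta\in C_c^\infty(B_2)$ equal $1$ on $B_1$. By (\ref{p1}),
$$Q(v_j,\chi e)=-\frac12\int\chi V_j\,\partial_e\big((\zeta v_j)^2\big)-\frac16\int V_j\,(\partial_e\chi)\,v_j^2 .$$
The last integral tends to $0$. By (\ref{1.6}), $\Delta(\zeta v_j)$ is bounded in $L^1$, and $\|R(\chi V_j)\|_\infty\to0$ by Lemma \ref{comm}(a). So the first integral tends to $0$ by Lemma \ref{key}. Hence $Q(H,\chi e)=0$, and $\partial_eb(0)=0$ by Lemma \ref{res}.\fin

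\section{Stability under a bound on the Riesz transform}\label{s2}

Suppose that Theorem \ref{thm1} is false. Then (\ref{main}) has solutions $u_j$ with potentials $h_j=h_0+k_j$, where $[k_j]_p\to0$. Most of the work is to show that $u_j$ stays bounded near $\partial\Om$, and this part does not use that $(h_0,\Om)$ is a Poho\v{z}aev pair. The global Poho\v{z}aev identity and Lemma \ref{key} then give a contradiction. We begin with the usual selection of points, as in \cite[Claim 2.1]{DL}.

\begin{claim}\label{c21}
There are finite, possibly empty, sets $S_j$ of critical points of $u_j$ in $\Om$, and a constant $D$, such that
\begin{equation}\label{2.1}
d(y)u_j(y)^2\ge1,\quad|y-y'|u_j(y)^2\ge1\quad\hbox{for all }y\in S_j,\ y'\in S_j\setminus\{y\},
\end{equation}
\begin{equation}\label{2.2}
\min\{1,\dist(x,S_j)\}\,u_j(x)^2\le D\quad\hbox{for all }x\in\Om .
\end{equation}
\end{claim}

\pf{Claim \ref{c21}} Let $K_j$ be the compact set of critical points of $u_j$ at which $d\,u_j^2\ge1$. Choose $y_1,y_2,\dots$ in turn, $y_m$ maximizing $u_j$ among the $y\in K_j$ such that $|y-y_l|u_j(y)^2\ge1$ for all $l<m$. The values $u_j(y_m)$ do not increase, which gives (\ref{2.1}). Since $u_j$ is bounded, the process stops, and this defines $S_j$. Every $y\in K_j$ then satisfies $\dist(y,S_j)u_j(y)^2<1$.

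Assume that the maximum of the left-hand side of (\ref{2.2}), attained at $z_j$, tends to infinity. Then $\mu_j=u_j(z_j)^{-2}\to0$ and $\dist(z_j,S_j)/\mu_j\to\infty$. The functions $\mu_j^{1/2}u_j(z_j+\mu_jx)$ equal $1$ at $0$ and are at most $1+o(1)$ on bounded sets. They converge locally in $C^1$, up to the boundary, to a solution of $\Delta u=u^5$ in $\R^3$ or in a half-space with zero boundary values. By the Liouville theorems, $d(z_j)/\mu_j\to\infty$ and the limit is $U$. So $u_j$ has a local maximum at a point $z_j'=z_j+o(\mu_j)$, with $\mu_ju_j(z_j')^2\to1$. Then $z_j'\in K_j$ and $\dist(z_j',S_j)u_j(z'_j)^2\to\infty$, a contradiction.\fin

Let $8\rho_j$ be the smallest of the numbers $1$, $d(y)$ and $|y-y'|$, where $y\in S_j$ and $y'\in S_j\setminus\{y\}$.

\begin{claim}\label{c22}
The sequence $(\rho_j)$ is bounded away from $0$.
\end{claim}

\pf{Claim \ref{c22}} Assume that $\rho_j\to0$, and let $y_j\in S_j$ be a point involved in the minimum which defines $\rho_j$. On $\Om_j=(\Om-y_j)/\rho_j$, the function $v_j(x)=\rho_j^{1/2}u_j(y_j+\rho_jx)$ solves
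$$\Delta v_j+V_jv_j=v_j^5,\qquad V_j(x)=\rho_j^2h_j(y_j+\rho_jx),$$
and $V_j\to0$ in $L^p(\R^3)$. Since $R$ commutes with translations and dilations, and since $|Rh_0|\le C(1+|\ln d|)$ in $\Om$,
\begin{equation}\label{2.3}
|RV_j|\le C\rho_j^2(1+|\ln\rho_j|)+[k_j]_p\to0\quad\hbox{on }\{x\in\Om_j:\dist(x,\partial\Om_j)\ge1\}.
\end{equation}
The domains $\Om_j$ converge to $\Om_\infty$, which is $\R^3$ or a half-space. The sets $(S_j-y_j)/\rho_j$ converge locally to a set $S\ni0$, whose points are at distance at least $8$ from each other and from $\partial\Om_\infty$. If $\Om_\infty=\R^3$, then $S$ has at least two points, by the choice of $y_j$. For $a\in S$, let $a_j\to a$ be the corresponding rescaled points. By (\ref{2.1}), $\liminf v_j(a_j)>0$. By (\ref{2.2}), $|x-a_j|v_j^2\le D$ in $B(a_j,4)$, and $v_j$ is locally bounded away from $S$, up to the boundary.

\medskip{\it Step 1: the limit function.} After a diagonal extraction, $\sup_{B(a_j,4)}v_j$ is bounded or tends to infinity for each $a\in S$. Call $a$ singular in the second case. If no point were singular, $v_j$ would converge to a positive solution of $\Delta v=v^5$, either in a half-space with zero boundary values, or in $\R^3$ with two critical points. Both are impossible, so some $a$ is singular. By Proposition \ref{local}, $v_j\to0$ in $B(a,2)\setminus\{a\}$. By Harnack's inequality, $v_j\to0$ locally uniformly in $\Om_\infty$ outside the singular points. Since $\liminf v_j(a_j)>0$ for all $a\in S$, every point of $S$ is singular.

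Proposition \ref{local} applied at $0$ and Harnack's inequality now show that $w_j=v_j(0)v_j$ converges in $C^1_{loc}(\Om_\infty\setminus S)$ to a positive harmonic function $H$. Applied at $a\in S$, together with (\ref{2.3}), the proposition shows that $v_j(0)/v_j(a_j)$ has a positive finite limit and that, near $a$,
\begin{equation}\label{2.4}
H=\frac{\lambda_a}{|x-a|}+b_a,\qquad\lambda_a>0,\quad b_a\hbox{ harmonic},\quad b_a(a)=0,\quad\nabla b_a(a)=0 .
\end{equation}

\medskip{\it Step 2: the case $\Om_\infty=\R^3$.} Take $a\in S\setminus\{0\}$. The maximum principle gives $H\ge\lambda_0|x|^{-1}+\lambda_a|x-a|^{-1}$. Hence $b_0(0)>0$, contrary to (\ref{2.4}).

\medskip{\it Step 3: the case of a half-space.} We first check that $H$ vanishes continuously on $\partial\Om_\infty$. Let $z\in\partial\Om_\infty$. In $B(z,3)\cap\Om_j$, $w_j$ solves a linear equation whose potential $V_j-v_j^4$ is bounded in $L^p$. Harnack chains give $w_j\le C\dist(\cdot,\partial\Om_j)^{-\alpha}$ in $B(z,2)\cap\Om_j$, with $C,\alpha>0$ independent of $j$. So $\int_{B(z,2)}w_j^{1/(2\alpha)}$ is bounded. Extended by zero, $w_j$ is a weak subsolution, and the local maximum principle, which holds for every positive exponent \cite[Theorem 4.1]{HL}, bounds it in $B(z,1)$. Boundary $W^{2,p}$ estimates then give convergence up to the boundary near $z$.

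Choose coordinates in which $\Om_\infty=\{x_3>0\}$. Let $y^*$ be the reflection of $y$, and let $\Gamma(x,y)=|x-y|^{-1}-|x-y^*|^{-1}$. By the maximum principle, $H$ dominates every finite sum of terms $\lambda_y\Gamma(\cdot,y)$, $y\in S$. The series of these terms therefore converges, with its derivatives. Its difference with $H$ is harmonic, non-negative and zero on the boundary, so that
$$H=\sum_{y\in S}\lambda_y\Gamma(\cdot,y)+cx_3,\qquad c\ge0 .$$
Fix $a\in S$ and set $E=H-\lambda_a\Gamma(\cdot,a)$. Then $b_a=E-\lambda_a|x-a^*|^{-1}$, and (\ref{2.4}) yields
\begin{equation}\label{2.5}
E(a)=\frac{\lambda_a}{2a_3}>0,\qquad\partial_3E(a)=-\frac{\lambda_a}{4a_3^2}=-\frac{E(a)}{2a_3}.
\end{equation}
Let $m=\inf_{y\in S}y_3\ge8$; this infimum need not be attained. For $y\in S\setminus\{a\}$, put $A=|a-y|\ge1$ and $B=|a-y^*|>A$. Then
$$\partial_{x_3}\Gamma(a,y)=-(a_3-y_3)\big(A^{-3}-B^{-3}\big)+2y_3B^{-3}\ge-3(a_3-m)\Gamma(a,y),$$
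because $0\le A^{-3}-B^{-3}\le3A^{-2}(A^{-1}-B^{-1})$. Summing over $y$, we get $\partial_3E(a)\ge-3(a_3-m)E(a)$. With (\ref{2.5}), this gives $6a_3(a_3-m)\ge1$ for all $a\in S$, which is false when $a_3$ is close enough to $m$.\fin

\pf{Theorem \ref{thm1}} By Claim \ref{c22} and (\ref{2.2}), there is $d_0>0$ such that $u_j$ is uniformly bounded on $\{d\le2d_0\}$. In the spirit of the $L^1$ argument of \cite{BN}, we set $v_j=u_j/\|u_j^5\|_1$ and $f_j=u_j^5/\|u_j^5\|_1$. Then
$$\Delta v_j+h_0v_j=f_j-k_jv_j,\qquad\|f_j\|_1=1 .$$
Since $h_0\ge0$, we have $v_j\le(4\pi|x|)^{-1}*(f_j+|k_j|v_j)$, so $\|v_j\|_2\le C(1+\|k_j\|_2\|v_j\|_2)$. Hence $v_j$ is bounded in $L^2$ and $\Delta v_j$ is bounded in $L^1(\Om)$. Consequently $v_j$ is bounded in $W_0^{1,q}(\Om)$ for $q<\frac32$, and in $L^q(\Om)$ for $q<3$.

In $\{d<2d_0\}$ we have $\Delta v_j=(u_j^4-h_j)v_j$, with a potential bounded in $L^p$. So $v_j$ is bounded in $W^{2,p}(\{d<d_0\})$, and $f_j=u_j^4v_j$ is uniformly bounded there. In particular no mass of $f_j$ escapes to $\partial\Om$. Thus $v_j$ converges, in $L^2(\Om)$ and in $C^1(\{d\le d_0\})$, to some $v\ge0$ such that $\Delta v+h_0v$ is a probability measure on $\Om$. By the strong maximum principle and Hopf's lemma, $\partial_\nu v<0$ on $\partial\Om$. As $x\cdot\nu\ge0$ and $\int_{\partial\Om}x\cdot\nu=3|\Om|$, identity (\ref{p3}) and assumption (\ref{hyp}) give
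\begin{equation}\label{2.6}
\liminf_{j\to\infty}\int_\Om k_j\big(v_j^2+x\cdot\nabla v_j^2\big)\ge\int_{\partial\Om}(x\cdot\nu)(\partial_\nu v)^2>0 .
\end{equation}

We show that the left-hand side is zero. First, $\int|k_j|v_j^2\to0$ since $2p/(p-1)<3$. Next, take $\zeta,\eta\in C_c^\infty(\Om)$ with $\zeta=1$ on $\{d\ge d_0/2\}$ and $\eta=1$ on the support of $\zeta$. The functions $(1-\zeta^2)v_j^2$ are bounded in $C^1(\overline\Om)$, so $\int k_j\,x\cdot\nabla((1-\zeta^2)v_j^2)\to0$. Finally, by Lemmas \ref{key} and \ref{comm}(a),
$$\Big|\int k_j\,x\cdot\nabla(\zeta v_j)^2\Big|\le\sum_{i=1}^3\|R(x_i\eta k_j)\|_\infty\|\Delta(\zeta v_j)\|_1^2\le C[k_j]_p\to0 .$$
This contradicts (\ref{2.6}).\fin

\pf{Theorem \ref{thm2}(i)} Take $\eta\in C_c^\infty(\R^3)$ equal to $1$ on $\overline\Om$. By (\ref{R}) and the closed graph theorem, $\|R(\eta k)\|_\infty\le C\|k\|_X$. By Lemma \ref{comm}(b), $\|\eta k\|_4\le C\|k\|_X$. H\"older's inequality gives $|R(\eta k1_{\R^3\setminus\Om})|\le Cd^{-3/4}\|\eta k\|_4$ in $\Om$. Hence $[k1_\Om]_4\le C\|k\|_X$, and Theorem \ref{thm1} applies.\fin

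\section{Two-bubble solutions and necessity of the criterion}\label{s3}

Let $X$ be an admissible space for which (\ref{R}) fails, and let $\Om$, $h_0$, $\eps$ be as in Theorem \ref{thm2}(ii). The solution will concentrate at two fixed points, chosen as in \cite[Section 3.2]{DL}. In that paper the solution is explicit and the potential is read off the equation, which gives no control in a general norm. We let instead the potential vary in a family with eight parameters, one for each Poho\v{z}aev identity at the two points. Using such identities to solve the reduced problem of a Lyapunov--Schmidt scheme is an idea taken from \cite{PWY}.

Throughout this section $i,l\in\{1,2\}$, and $e_1,e_2,e_3$ is the canonical basis.

\subsection{Small perturbations with prescribed force}

\begin{claim}\label{c31}
Let $r>0$. For $\alpha=1,2,3$ there is a sequence $k^j_\alpha\in C_c^\infty(B_r)$ such that $Rk^j_\alpha(0)=e_\alpha$ and, for every $y\in\R^3$,
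$$\|k^j_\alpha(\cdot-y)\|_X+\|k^j_\alpha\|_{L^{12}}\to0\quad\hbox{as }j\to\infty .$$
\end{claim}

\pf{Claim \ref{c31}} Using a partition of unity, we find $k\in X$, supported in some ball $B(y_0,r/10)$, such that $Rk\notin L^\infty$. Its mollifications $k_j$ are bounded in $L^1$, are supported in $B(y_0,r/5)$ for $j$ large, and satisfy $N_j=\|Rk_j\|_\infty\to\infty$. Outside $B(y_0,r/2)$, $Rk_j$ is uniformly bounded. So $|Rk_j|$ attains its maximum at a point $y_j$ of this ball. Choose $\sigma\in SO(3)$, depending on $j$ and $\alpha$, with $Rk_j(y_j)=N_j\sigma e_\alpha$, and set
$$k_\alpha^j(x)=N_j^{-1}k_j(y_j+\sigma x).$$
Then $k^j_\alpha\in C_c^\infty(B_r)$, $Rk^j_\alpha(0)=e_\alpha$ and $\|Rk_\alpha^j\|_\infty=1$. By (\ref{adm}), applied to a translate of the mollifier, $\|k^j_\alpha(\cdot-y)\|_X\le C/N_j$. Finally $k^j_\alpha$ tends to $0$ in $L^1$ and is bounded in $L^{24}$ by Lemma \ref{comm}(b), so it tends to $0$ in $L^{12}$.\fin

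\subsection{Balancing the limit configuration}

Let $\G$ be the Dirichlet Green function of $\Delta+h_0$, normalized so that $\G(x,y)-|x-y|^{-1}$ is bounded near the diagonal, and let $m(x)$ be the value of this difference at $y=x$. It is classical that $\G>0$, that $m$ is continuous, and that $m\to-\infty$ at $\partial\Om$. Pick $x_1$ with $m(x_1)<0$. The function $\G(x_1,x)^2-m(x_1)m(x)$ tends to $+\infty$ at $x_1$ and to $-\infty$ at $\partial\Om$, so it vanishes at some $x_2\ne x_1$. The positive numbers $\lambda_1=\G(x_1,x_2)$ and $\lambda_2=-m(x_1)$ satisfy
\begin{equation}\label{3.1}
\lambda_1m(x_1)+\lambda_2\G(x_1,x_2)=\lambda_2m(x_2)+\lambda_1\G(x_1,x_2)=0 .
\end{equation}
Fix $r>0$ such that the balls $B(x_i,3r)$ are disjoint and contained in $\Om$. Take $\chi_i\in C_c^\infty(B(x_i,2r))$, radial about $x_i$ and equal to $1$ on $B(x_i,r)$, and set
$$Y_{i,0}=\chi_i\,(x-x_i),\qquad Y_{i,\alpha}=\chi_ie_\alpha\quad(\alpha=1,2,3).$$

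Let $\mathcal B$ be a small ball around $h_0$ in $L^{12}(\Om)$, on which $\Delta+h$ is uniformly coercive. For $h\in\mathcal B$, let
$$G_h=\sum_i\frac{\lambda_i}{|x-x_i|}+g_h$$
solve $(\Delta+h)G_h=4\pi\sum_i\lambda_i\delta_{x_i}$ with $G_h=0$ on $\partial\Om$. The function $g_h$ solves $(\Delta+h)g_h=-h\sum_i\lambda_i|x-x_i|^{-1}$ with fixed smooth boundary values, and the right-hand side is in $L^2$. Hence, if $\mathcal B$ is small enough, $h\mapsto g_h$ is a $C^1$ and Lipschitz map from $\mathcal B$ to $H^2(\Om)\subset C^0(\overline\Om)$. Let $M_i(h)$ be the value at $x_i$ of $G_h-\lambda_i|x-x_i|^{-1}$. By (\ref{3.1}), $M_i(h_0)=0$. For $h\in\mathcal B\cap C^1(\overline\Om)$, with $Q_h$ as in (\ref{p2}), we define
$$P_{i,\alpha}(h)=Q_h(G_h,Y_{i,\alpha}),\qquad\alpha=0,1,2,3 .$$
By Lemma \ref{res}, $P_{i,0}(h)=2\pi\lambda_iM_i(h)$.

\begin{claim}\label{c32}
There are a box $K=\prod_{i,\alpha}[-\tau_\alpha,\tau_\alpha]\subset\R^8$ and a linear map $z\mapsto k_z$ from $\R^8$ to $C_c^\infty(\Om)$ with the following properties. For $z\in K$, we have $\|k_z\|_X<\eps$ and $h_z:=h_0+k_z\in\mathcal B$. Moreover $\pm P_{i,\alpha}(h_z)>0$ on the face $z_{i,\alpha}=\pm\tau_\alpha$.
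\end{claim}

\pf{Claim \ref{c32}} The derivative of $M_i$ at $h_0$ is
$$\theta\mapsto-\frac1{4\pi}\int_\Om\theta\,\G(x_i,\cdot)\,G_{h_0}.$$
These two linear forms are independent on $C_c^\infty(\Om)$. So there are $\theta_1,\theta_2\in C_c^\infty(\Om)$ such that $h^t=h_0+t_1\theta_1+t_2\theta_2$ satisfies $M_i(h^t)=t_i+o(|t|)$. Fix $\tau_0$ so small that, for $t\in[-\tau_0,\tau_0]^2$, we have $\|h^t-h_0\|_X<\eps/2$, $h^t$ is interior to $\mathcal B$, and $\pm M_i(h^t)>0$ when $t_i=\pm\tau_0$. Then fix $\tau_1=\tau_2=\tau_3$ so large that $|P_{i,\alpha}(h^t)|<\frac12\lambda_i^2\tau_\alpha$ for all these $t$ and all $\alpha\ge1$. For $z\in K$, put $t_i=z_{i,0}$ and
$$h_z=h^t-\kappa_1-\kappa_2,\qquad\kappa_i=\sum_{\beta=1}^3z_{i,\beta}\,k^j_\beta(\cdot-x_i),$$
with $k^j_\beta$ given by Claim \ref{c31}. All the limits below are taken as $j\to\infty$, and are uniform on $K$.

We have $\kappa_i\to0$ in $X$ and in $L^{12}$. Hence $g_{h_z}-g_{h^t}\to0$ in $H^2$, and $M_i(h_z)-M_i(h^t)\to0$. For $\alpha\ge1$, $Y_{i,\alpha}$ equals $e_\alpha$ on the support of $\kappa_i$ and vanishes on that of the other $\kappa_l$. So (\ref{p2}) gives
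$$P_{i,\alpha}(h_z)=Q_{h^t}(G_{h_z},Y_{i,\alpha})+\frac12\int(\partial_\alpha\kappa_i)\,G_{h_z}^2 .$$
The first term is $P_{i,\alpha}(h^t)+o(1)$. Write $G_{h_z}^2=\lambda_i^2|x-x_i|^{-2}+F$. Since $g_{h_z}$ is bounded in $L^\infty$ and $\nabla g_{h_z}$ in $L^6$, $F$ is bounded in $W^{1,4/3}(B(x_i,r))$. Therefore
$$\int(\partial_\alpha\kappa_i)\,G_{h_z}^2=\lambda_i^2\,e_\alpha\cdot R\kappa_i(x_i)-\int\kappa_i\,\partial_\alpha F=\lambda_i^2z_{i,\alpha}+o(1).$$
Thus $P_{i,\alpha}(h_z)=P_{i,\alpha}(h^t)+\frac12\lambda_i^2z_{i,\alpha}+o(1)$, and any large $j$ has the required properties.\fin

\subsection{Gluing the bubbles}

The family $(h_z)_{z\in K}$ is now fixed, and it is compact in $C^1(\overline\Om)$. We write $h=h_z$ and we let $\mu\to0$. All estimates are uniform in $z\in K$, and $\|\cdot\|$ is the norm of $H^1_0(\Om)$. Set $\mu_i=\lambda_i^2\mu/3$ and
$$U_i=\mu_i^{-1/2}U\Big(\frac{x-x_i}{\mu_i}\Big),\qquad\psi_{i,0}=(x-x_i)\cdot\nabla U_i+\tfrac12U_i,\qquad\psi_{i,\alpha}=\mu_i\partial_\alpha U_i .$$
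Let $Z_{i,\alpha}=U_i^4\psi_{i,\alpha}$. The matrix $\big(\int_{\R^3}Z_{i,\beta}\psi_{i,\alpha}\big)_{0\le\alpha,\beta\le3}$ is diagonal, positive and independent of $\mu$. By \cite{Rey,BE}, the $\psi_{i,\alpha}$ span the solutions of $\Delta\psi=5U_i^4\psi$ with $\psi\in L^6(\R^3)$ and $\nabla\psi\in L^2(\R^3)$.

Let $W\in H^1_0(\Om)$ be the positive solution of $(\Delta+h)W=U_1^5+U_2^5$. Since $\mu^{-1/2}U_i\to\lambda_i|x-x_i|^{-1}$ in $L^2(\Om)$ and smoothly away from $x_i$, we have
\begin{equation}\label{3.2}
W=U_1+U_2+\mu^{1/2}\big(g_h+o(1)\big),\qquad o(1)\to0\hbox{ in }H^2(\Om).
\end{equation}
In $\Om$, $\min(U_1,U_2)$ is comparable to $\mu^{1/2}$. So $|W^q-U_1^q-U_2^q|\le C\mu^{1/2}(U_1^{q-1}+U_2^{q-1})$ for $q=4,5$, whence
\begin{equation}\label{3.3}
\|W^5-U_1^5-U_2^5\|_{6/5}=O(\mu),\qquad\|W^4-U_1^4-U_2^4\|_{3/2}=o(1).
\end{equation}

\begin{claim}\label{c33}
For $\mu$ small, there is $\phi\in H_0^1(\Om)$, depending continuously on $z\in K$, such that $\|\phi\|=O(\mu)$ and such that $u=W+\phi$ solves
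\begin{equation}\label{3.4}
\Delta u+hu-u_+^5=\sum_{l,\beta}c_{l,\beta}Z_{l,\beta}
\end{equation}
for some real numbers $c_{l,\beta}$.
\end{claim}

\pf{Claim \ref{c33}} Let $E=\{\phi\in H^1_0(\Om):\int Z_{l,\beta}\phi=0\hbox{ for all }l,\beta\}$, which does not depend on $z$, and let $L=\Delta+h-5W^4$. We show that the symmetric operator $L:E\to E^*$ is uniformly invertible. If not, there are $\mu\to0$, $z\in K$ and $\phi\in E$ with $\|\phi\|=1$ and $L\phi\to0$ in $E^*$. The functions $\chi_i\psi_{i,\alpha}$ are bounded in $H_0^1$, and $L(\chi_i\psi_{i,\alpha})\to0$ in $H^{-1}$ by (\ref{3.3}). The matrix $\big(\int Z_{l,\beta}\chi_i\psi_{i,\alpha}\big)$ has an invertible limit, so these functions span a complement of $E$ with uniformly bounded projections. Hence $L\phi\to0$ in $H^{-1}$. A weak limit of $\mu_i^{1/2}\phi(x_i+\mu_ix)$ then solves $\Delta\psi=5U^4\psi$ and inherits the orthogonality conditions, so it is zero. Therefore $\int U_i^4\phi^2\to0$, and $\int W^4\phi^2\to0$ by (\ref{3.3}). It follows that $\int(|\nabla\phi|^2+h\phi^2)\to0$, which contradicts coercivity.

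For $\phi\in E$, equation (\ref{3.4}) means that
$$L\phi=(W^5-U_1^5-U_2^5)+N(\phi)\quad\hbox{in }E^*,\qquad N(\phi)=(W+\phi)_+^5-W^5-5W^4\phi .$$
On the unit ball of $H^1_0$, $\|N(\phi)-N(\phi')\|_{6/5}\le C(\|\phi\|+\|\phi'\|)\|\phi-\phi'\|$. By (\ref{3.3}), the contraction principle applies in a ball of radius $C\mu$, and the fixed point is continuous in $z$.\fin

\pf{Theorem \ref{thm2}(ii)} By (\ref{3.2}) and Claim \ref{c33}, $\mu^{-1/2}u\to G_h$ in $L^2(\Om)$, and in $H^1$ outside the balls $B(x_i,r)$. These are the only norms involved in $Q_h(\cdot,Y_{i,\alpha})$, so
$$\mu^{-1}Q_{h_z}(u,Y_{i,\alpha})\to P_{i,\alpha}(h_z)\quad\hbox{uniformly on }K .$$
The left-hand sides are continuous in $z$. For $\mu$ small they have, on the faces of $K$, the signs given by Claim \ref{c32}. By the Poincar\'e--Miranda form of Brouwer's theorem, all eight vanish at some $z\in K$.

For this $z$, $u\in W^{2,q}(\Om)$ for all $q<\infty$ by (\ref{3.4}) and \cite{BK}. Multiplying (\ref{3.4}) by $D_{Y_{i,\alpha}}u$ and using (\ref{p1}) and (\ref{p2}), we obtain
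\begin{equation}\label{3.5}
\sum_{l,\beta}c_{l,\beta}\int Z_{l,\beta}\,n_{i,\alpha}D_{Y_{i,\alpha}}u=0\quad\hbox{for all }i,\alpha,
\end{equation}
where $n_{i,0}=1$ and $n_{i,\alpha}=\mu_i$ for $\alpha\ge1$. We have $n_{i,\alpha}D_{Y_{i,\alpha}}U_i=\psi_{i,\alpha}$ in $B(x_i,r)$, and $Z_{l,\beta}=O(\mu^{5/2})$ outside $B(x_l,r)$. Moreover $u-U_i=O(\mu^{1/2})$ in $H^1(B(x_i,2r))$, while $\|(\mu_i+|x-x_i|)Z_{i,\beta}\|_2$ and $\|Z_{i,\beta}\|_{6/5}$ are bounded. Hence the matrix of the system (\ref{3.5}) converges to the invertible matrix $\big(\delta_{il}\int_{\R^3}Z_{i,\beta}\psi_{i,\alpha}\big)$. So all the $c_{l,\beta}$ vanish when $\mu$ is small.

Thus $\Delta u+h_zu=u_+^5$, and $u\not\equiv0$. Coercivity and the strong maximum principle give $u>0$, and $u\in C^2(\overline\Om)$ by Schauder theory. Since $\|k_z\|_X<\eps$, the proof is complete.\fin

\subsection{The classical spaces}

\pf{Corollary \ref{cor}} The spaces in question are admissible, so we only have to test (\ref{R}). Let $k$ have compact support. If $k$ is Dini continuous, $Rk$ is bounded because its kernel has mean zero on spheres. This also covers $W^{m,q}$ when $mq>3$. If $\nabla k\in L^{3,1}$, then $Rk=|x|^{-2}*\nabla k$ is bounded since $|x|^{-2}\in L^{3/2,\infty}$. If $k\in W^{3,1}$, we use instead that $2|x|^{-2}=\sum_{\alpha,\beta}\partial_\alpha\partial_\beta(x_\alpha x_\beta|x|^{-2})$, so that $Rk$ is a sum of convolutions of bounded functions with integrable ones.

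For the converse, take $\varphi\in C_c^\infty(\{1<|x|<2\})$ with $R\varphi(0)\neq0$, and let
$$k_N=\sum_{j=1}^Na_j\varphi(2^jx),\qquad\hbox{so that}\qquad Rk_N(0)=\Big(\sum_{j=1}^Na_j\Big)R\varphi(0).$$
The terms of the sum have disjoint supports. With $a_j=\omega(2^{-j})$, $k_N$ is bounded in $C^{0,\omega}$ by concavity, and $\sum a_j=\infty$ if the Dini condition fails. With $a_j=1/j$, we have $\|k_N\|^q_{W^{m,q}}\le C\sum j^{-q}2^{j(mq-3)}$, which is finite if $mq\le3$ and $(m,q)\ne(3,1)$. For the same choice, $|\nabla k_N|\le C\,1_{B_1}\big(|x|\ln(2/|x|)\big)^{-1}$, which belongs to $L^{3,q}$ for $q>1$. In each case $k_N$ is supported in $B_1$ and bounded in $X$, while $\|Rk_N\|_\infty\to\infty$. By the closed graph theorem, (\ref{R}) fails.\fin

\section{Appendix}

\subsection{Estimates on the Riesz transform}

The following inequality is specific to dimension $3$, where the square of the Newtonian kernel is the restriction of the Newtonian kernel of $\R^4$.

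\begin{lemma}\label{key}
Let $k\in L^p(\R^3)$ and $w\in W^{2,p}(\R^3)$ have compact support, $3<p<\infty$. Then
$$\Big|\int_{\R^3}k\,\nabla(w^2)\Big|\le\frac1{16\pi^2}\,\|Rk\|_\infty\,\|\Delta w\|_1^2 .$$
\end{lemma}

\pf{Lemma \ref{key}} Mollification does not increase $\|Rk\|_\infty$, so we may assume that $k\in C_c^\infty$. For a unit vector $e$, the function
$$F(y,s)=\int_{\R^3}\frac{\partial_ek(x)}{|x-y|^2+s^2}\,dx$$
is harmonic in $\R^3\times(0,\infty)$ and tends to $0$ at infinity. It is continuous up to $s=0$, where it equals $e\cdot Rk$. Hence $|F|\le\|Rk\|_\infty$. We now use the classical Feynman parametrization
$$\frac1{AB}=\frac1\pi\int_0^1\frac1{tA^2+(1-t)B^2}\,\frac{dt}{\sqrt{t(1-t)}}\qquad(A,B>0)$$
with $A=|x-a|$ and $B=|x-b|$. Then $tA^2+(1-t)B^2=|x-y_t|^2+s_t^2$, where $y_t=ta+(1-t)b$ and $s_t=\sqrt{t(1-t)}\,|a-b|$. Therefore, for all $a,b\in\R^3$,
$$\Big|\int_{\R^3}\frac{\partial_ek(x)\,dx}{|x-a|\,|x-b|}\Big|=\Big|\frac1\pi\int_0^1\frac{F(y_t,s_t)\,dt}{\sqrt{t(1-t)}}\Big|\le\|Rk\|_\infty .$$
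Since $w=(4\pi|x|)^{-1}*\Delta w$, integration against $\Delta w(a)\Delta w(b)\,da\,db$ gives the stated bound for $\int w^2\partial_ek=-\int k\,\partial_e(w^2)$.\fin

\begin{lemma}\label{comm}
{\rm(a)} If $\eta\in C_c^\infty(\R^3)$ and $3<p<\infty$, then $\|R(\eta k)-\eta Rk\|_\infty\le C_{\eta,p}\|k\|_p$.

{\rm(b)} If $k\in L^1$ is supported in $B_r$ and $1<q<\infty$, then $\|k\|_q\le C_{r,q}(\|Rk\|_\infty+\|k\|_1)$.
\end{lemma}

\pf{Lemma \ref{comm}} The kernel of the commutator in (a) is at most $C\min(|x-y|^{-2},|x-y|^{-3})$, and this function of $x-y$ lies in $L^{p/(p-1)}$. In (b) we may assume, by mollification, that $k$ is smooth. We have $|Rk(x)|\le C\|k\|_1|x|^{-3}$ for $|x|\ge2r$, so $\|Rk\|_q$ is bounded by the right-hand side. The components $R_\alpha$ of $R$ are bounded on $L^q$, and $\sum_\alpha R_\alpha^2$ is a non-zero multiple of the identity. The estimate follows.\fin

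\subsection{Poho\v{z}aev identities}\label{apoho}

For a smooth compactly supported vector field $Y$, set $D_Yu=Y\cdot\nabla u+\frac16(\dv Y)u$ and
$$Q(u,Y)=\int\Big(\sum_{\alpha,\beta}\partial_\alpha Y^\beta\,\partial_\alpha u\,\partial_\beta u-\frac13(\dv Y)|\nabla u|^2+\frac16u\,\nabla u\cdot\nabla\dv Y\Big).$$
If $u$ is in $H^2$ near the support of $Y$, integration by parts gives
\begin{equation}\label{p1}
\int\Delta u\,D_Yu=Q(u,Y),\qquad\int u_+^5\,D_Yu=0,
\end{equation}
and, for $h\in C^1$,
\begin{equation}\label{p2}
\int(\Delta u+hu)D_Yu=Q_h(u,Y):=Q(u,Y)-\int\Big(\frac12Y\cdot\nabla h+\frac13h\dv Y\Big)u^2 .
\end{equation}
The integrand of $Q$ vanishes on any open set where $Y$ is constant or equal to $x-x_0$. So $Q$ and $Q_h$ make sense for functions with a pole $|x-x_0|^{-1}$ inside such a set.

\begin{lemma}\label{res}
Let $\chi\in C_c^\infty(B_r)$ be radial and equal to $1$ near $0$, and let $H=\lambda|x|^{-1}+b$. If $b$ is harmonic in $B_r$, then for every $e\in\R^3$,
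$$Q(H,\chi x)=2\pi\lambda\,b(0),\qquad Q(H,\chi e)=4\pi\lambda\,\partial_eb(0).$$
If $b\in H^2(B_r)$, $h\in C^1$ and $\Delta H+hH=0$ in $B_r\setminus\{0\}$, then $Q_h(H,\chi x)=2\pi\lambda\,b(0)$.
\end{lemma}

\pf{Lemma \ref{res}} By parity, $Q(|x|^{-1},\chi e)=0$. By (\ref{p1}), $Q(|x|^{-1},\chi x)$ does not depend on $\chi$. It is divided by $s$ when $\chi$ is replaced by $\chi(\cdot/s)$, so it vanishes too. If $b$ is harmonic, $Q(b,Y)=0$. To compute the cross term, replace $|x|^{-1}$ by a radial mollification, which changes it only near $0$, and polarize (\ref{p1}). In the limit we find $4\pi\lambda\,D_Yb(0)$, which gives the first two formulas.

In the last case, (\ref{p2}) shows that $Q_h(H,Y_s)$ does not depend on $s\in(0,1]$, where $Y_s=\chi(x/s)x$. As $s\to0$, the terms containing $h$ tend to $0$ since $H\in L^2$. Also
$$Q(H,Y_s)=s\,Q\big(\lambda s^{-1}|x|^{-1}+b(s\,\cdot),\chi x\big),$$
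and $b(s\,\cdot)\to b(0)$ in $H^1(B_r)$ because $b$ is continuous and $\nabla b\in L^6$. Only the cross term survives, and it tends to $2\pi\lambda\,b(0)$.\fin

Finally, let $u\in W^{2,p}(\Om)$ solve (\ref{main}) with $h=h_0+k$, where $h_0\in C^1(\overline\Om)$ and $k\in L^p(\Om)$. Multiplying the equation by $2x\cdot\nabla u+u$ gives the global identity
\begin{equation}\label{p3}
\int_{\partial\Om}(x\cdot\nu)(\partial_\nu u)^2+\int_\Om(2h_0+x\cdot\nabla h_0)u^2=\int_\Om k\big(u^2+x\cdot\nabla u^2\big).
\end{equation}
Being quadratic in $u$, it also holds for constant multiples of $u$.

\end{document}
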